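# Quasilocal energy for a Kerr black hole of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brown–York energy of a stationary slice of the Kerr spacetime is studied without a slow rotation approximation. The subtraction term is written as a maximum over an auxiliary angle. This form agrees with the usual one when the boundary embeds in flat space as a surface of revolution, and it still obeys a positivity theorem when it does not. For every spin up to and including the extreme value, the energy within any axisymmetric surface $r=F(\theta)$ around the hole is shown to exceed the ADM mass. No convexity is assumed, and the constant is sharp. On surfaces of constant radius the energy decreases strictly from the horizon to infinity, and its horizon value lies between twice the irreducible mass and twice the ADM mass. The proofs also cover charged holes. The energy within the ergosurface is shown to diverge in the extreme limit, and its slow rotation expansion is corrected.

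## I. Introduction

General relativity has no local density of gravitational energy, but energy can be assigned to a region through the geometry of its boundary. The Kerr black hole is a basic test of any such assignment. We consider here the energy of Brown and York [1]. For a two-surface $B$ in a spacelike slice it is

$$E=W-T,\qquad W=\frac1{8\pi}\int_B H_0\,dA,\qquad T=\frac1{8\pi}\int_B H\,dA. \tag{1.1}$$

Here $H$ is the expansion of the outward unit normal of $B$ in the slice, and $H_0$ is the same quantity for an isometric copy of $B$ in flat space $E^3$. We use geometric units.

Martinez [2] evaluated (1.1) for slowly rotating Kerr holes. In that approximation the energy within a surface of constant radius falls from twice the irreducible mass $M_i$ at the horizon to the ADM mass $M$ at infinity. Bose and Naing [3] added charge. Fast rotation raises two difficulties. The integrals are not elementary, and for $|a|>\sqrt3M/2$ the embedding fails near the poles of the horizon [4].

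Later work has addressed parts of this problem. Liu and Tam [5] proved that constant radius surfaces with $r\ge2M$ embed for all spins, and gave their energy as an integral. Schmekel [6] computed the unsubtracted term. Miller, Ray, Wang and Yau [7] studied the Wang–Yau energy of these surfaces numerically. Dunajski and Tod [8] showed that the horizon energy exceeds $2M_i$ for $0<|a|\le\sqrt3M/2$, which disproves the equality suggested in Ref. [2]. They treated faster horizons numerically with a hyperbolic reference space.

For boundaries of general shape with positive Gauss and mean curvatures, the method of Shi and Tam [9] and the Riemannian Penrose inequality give $E\ge M_i$ (see Ref. [10]). This bound misses the rotational energy $M-M_i$.

We treat the Kerr–Newman family $a^2+Q^2\le M^2$, since the charge $Q$ requires no extra work. We exclude only the static extreme hole $a=0$, $|Q|=M$, whose symmetry spheres all have $E=M$. The main result is

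$$E>M\quad\text{for every axisymmetric surface } r=F(\theta)\text{ outside the horizon.} \tag{1.2}$$

For surfaces of constant radius we also prove

$$\frac{dE}{dr}<0\quad(r>r_+),\qquad 2M_i<E(r_+)<2M\quad(a\neq0). \tag{1.3}$$

To our knowledge (1.2) is new for every nonzero spin, and (1.3) has not been proved over the whole range of spins and radii. For boundaries of positive Gauss curvature these are statements about the original energy (1.1). For boundaries that do not embed, they refer to the extension of $W$ defined below.

Section II gives that extension, its positivity theorem, and the estimates on the metric that we need. Section III treats constant radius surfaces and the horizon. Section IV proves (1.2). Section V concerns the ergosurface, and we close with a summary.

## II. General expressions

### The subtraction term

Write the metric of an axisymmetric sphere as $d\ell^2+w^2d\phi^2$, with $0\le\ell\le L$ and $w(0)=w(L)=0$. Put $p=dw/d\ell$.

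If $|p|\le1$, the metric is realized by a surface of revolution in $E^3$ whose meridian has tangent angle $\psi_0=\arccos p\in[0,\pi]$. If the Gauss curvature $-w''/w$ is positive, then $|p|\le1$ and this is the unique convex embedding. Its mean curvature is $H_0=\psi_0'+\sin\psi_0/w$. An integration by parts gives a classical formula (used, for instance, in Ref. [11]):

$$4W=\int_0^L\left[\sin\psi_0+\left(\tfrac\pi2-\psi_0\right)p\right]d\ell .$$

At fixed $p$, the integrand is a concave function of the angle on $[0,\pi]$, and $\psi_0$ maximizes it. Hence

$$W=\frac14\int_0^L\Phi(p)\,d\ell,\qquad \Phi(p)=\max_{0\le\psi\le\pi}\left[\sin\psi+\left(\tfrac\pi2-\psi\right)p\right]. \tag{2.1}$$

We adopt (2.1) for all $p$. Explicitly,

$$\Phi(p)=\begin{cases}\sqrt{1-p^2}+p\arcsin p,&|p|\le1,\\ \pi|p|/2,&|p|\ge1.\end{cases}$$

The second line is the real part of the analytic continuation of the first. It amounts to replacing each zone that cannot be embedded by a flat horizontal piece. The function $\Phi$ is even, of class $C^1$, and at least $1$. From now on $\psi_0$ denotes the maximizing angle, so that $\Phi'=\pi/2-\psi_0$.

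For any real $\psi$ define

$$\Gamma(p,\psi)=\Phi(p)-\sin\psi-\left(\tfrac\pi2-\psi\right)p .$$

Every bounded differentiable trial angle $\psi(\ell)$ then gives the identity

$$4W=\int(\sin\psi\,d\ell+w\,d\psi)+\int\Gamma(p,\psi)\,d\ell. \tag{2.2}$$

For $\psi\in[0,\pi]$ the error term satisfies

$$0\le\Gamma\le\min\left\{\pi|p-\cos\psi|,\ \frac{3(p-\cos\psi)^2}{4\sin\psi}\right\}. \tag{2.3}$$

Indeed, $\Gamma$ is the maximum over $\psi+\eta\in[0,\pi]$ of

$$-\eta^2\int_0^1(1-t)\sin(\psi+t\eta)\,dt-\eta\,(p-\cos\psi).$$

By concavity $\sin(\psi+t\eta)\ge(1-t)\sin\psi$. The first term is therefore at most $-\eta^2\sin\psi/3$, and (2.3) follows.

For a family of metrics $\rho^2d\theta^2+w^2d\phi^2$ depending on a parameter $\tau$, differentiation of (2.1) gives

$$4\frac{dW}{d\tau}=\int_0^\pi\left[\rho_\tau\sin\psi_0+\left(\tfrac\pi2-\psi_0\right)w_{\tau\theta}\right]d\theta. \tag{2.4}$$

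Subscripts $\tau$, $r$ and $\theta$ denote partial derivatives. For convex surfaces, (2.4) is a special case of the variation formula of Ref. [12].

### Positivity

The following property supports the definition (2.1), although later sections do not depend on it.

*Let a smooth axisymmetric sphere bound a compact oriented three-manifold of nonnegative scalar curvature, and let $H$ be positive and depend only on $\ell$. Then $E\ge0$.*

The interior need not be symmetric. Unlike in Ref. [9], the Gauss curvature is unrestricted.

Hijazi and Montiel [13] proved that, on a boundary with $H>0$ of such a manifold, every spinor $\varphi$ satisfies $\int 4H^{-1}|\mathcal D\varphi|^2dA\ge\int H|\varphi|^2dA$. Here $\mathcal D$ is the Dirac operator of the boundary. For a chiral spinor with component $w^{-1/2}h(\ell)e^{i\phi/2}$, this reads

$$\int_0^L\frac4H\left(h'-\frac h{2w}\right)^2d\ell\ge\int_0^LHh^2\,d\ell. \tag{2.5}$$

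It holds for Lipschitz $h$ of compact support in $(0,L)$. It also holds if $h$, instead of vanishing near $\ell=0$, solves $h'=h/(2w)$ there. In that case $h^2=O(\ell)$, so a logarithmic cutoff changes both sides arbitrarily little.

Fix $\ell_0\in(0,L)$ and solve

$$h'=\frac h{2w}-\frac{Hg}2,\qquad g'=-\frac g{2w}+\frac{Hh}2,\qquad h(\ell_0)=1,\quad g(\ell_0)=0 .$$

Suppose that $h$ vanishes at some $\ell_1\in(\ell_0,L)$. Since $(gh)'=H(h^2-g^2)/2$, the integrals of $Hg^2$ and $Hh^2$ over $[\ell_0,\ell_1]$ agree. Extend $h$ by zero above $\ell_1$ and by the solution of $h'=h/(2w)$ below $\ell_0$. The right side of (2.5) then exceeds the left by $\int_0^{\ell_0}Hh^2d\ell>0$, a contradiction.

Thus $h>0$, and hence $g\ge0$, on $[\ell_0,L)$. The Prüfer angle $\psi=2\arctan(g/h)$ lies in $[0,\pi)$ and obeys $\psi'+\sin\psi/w=H$. For any $\ell_1\in(\ell_0,L)$, integration by parts and (2.1) give

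$$\int_{\ell_0}^{\ell_1}Hw\,d\ell\le\int_{\ell_0}^{\ell_1}\Phi(p)\,d\ell+\frac\pi2\left[w(\ell_0)+w(\ell_1)\right].$$

Letting $\ell_0\to0$ and $\ell_1\to L$ proves $T\le W$.

### The Kerr–Newman slice

Put $s=\sin\theta$ and $x=\cos\theta$. A slice of constant Boyer–Lindquist time has the metric

$$\rho^2\left(\frac{dr^2}{\delta^2}+d\theta^2\right)+w^2d\phi^2,\qquad w=us,\qquad u=\frac\Sigma\rho,$$

where

$$\rho^2=r^2+a^2x^2,\qquad \mu=2Mr-Q^2,\qquad \delta^2=r^2+a^2-\mu,$$

$$\Sigma^2=(r^2+a^2)^2-\delta^2a^2s^2,\qquad u^2=r^2+a^2+\frac{\mu a^2s^2}{\rho^2}.$$

The horizon radius $r_+$ is the larger root of $\delta^2$. Note that $u\ge\rho$, and so $\Sigma\ge\rho^2$.

On a surface $r=F(\theta)$ define $\beta\in(-\pi/2,\pi/2)$ by $\tan\beta=F'/\delta$. Then $\rho\,d\theta=\cos\beta\,d\ell$ and $\rho\,dr=\delta\sin\beta\,d\ell$. Taking the divergence of the unit normal $(\delta\cos\beta\,\partial_r-\sin\beta\,\partial_\theta)/\rho$ gives

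$$Hw\,d\ell=\frac{\delta s\Sigma_r}{\rho}\,d\theta-\left(\frac{ux}\delta-\frac{\delta a^2s^2x}{\rho\Sigma}\right)dr-w\,d\beta,\qquad 4T=\int Hw\,d\ell. \tag{2.6}$$

Both main proofs use a lower bound for

$$G=\left(\delta\Sigma_r/\rho\right)_r .$$

*In all pointwise estimates we differentiate first and then choose the unit of length so that $r=1$.*

Outside the horizon $0<\delta\le r-M$. With $\mu=1+a^2-\delta^2$, this gives

$$|a|\le M\le1-\delta,\qquad 2|a|\le\mu\le2M,\qquad \delta_r=\frac{1-M}\delta\ge1. \tag{2.7}$$

The last inequality is strict unless the hole is extreme.

Let $c=\mu-M\rho^2$. It is nondecreasing from the pole to the equator and is at most $\mu/2$. Its value at the pole is

$$c_0=(1-M)(1+a^2)-\delta^2\ge(1-M)(M+a^2).$$

Differentiating $u^2$ gives

$$uu_r=1-b,\qquad uu_\theta=\frac{\mu a^2(1+a^2)sx}{\rho^4},\qquad b\equiv\frac{a^2s^2c}{\rho^4}. \tag{2.8}$$

With $\nu=\mu/(2\rho^2)$ we have $0\le b\le\nu\le1$.

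Next let $f=\Sigma_r/(2r)$ and $q=f\Sigma=r^2+a^2-\frac12(1-M/r)a^2s^2$. At $r=1$,

$$q=\rho^2+\tfrac12(1+M)a^2s^2,\qquad \Sigma^2-q^2=a^2s^2\left[c_0-\tfrac14(1-M)^2a^2s^2\right].$$

The last expression lies between $0$ and $b\rho^4$. Therefore

$$\rho^2\le q\le\Sigma,\qquad 2(1-f)=\frac{2(\Sigma^2-q^2)}{\Sigma(\Sigma+q)}\le\frac{b\rho^2}\Sigma. \tag{2.9}$$

Since $f\le1$, we also have

$$f_r=\frac{2-2f^2-\frac12Ma^2s^2}{\Sigma}\ge-\frac{Ma^2s^2}{2\Sigma}.$$

Now $G=(2\delta fr/\rho)_r$, so $\rho G=2\delta_rf+2\delta f_r+2\delta fa^2x^2/\rho^2$. Using $f/\rho^2\ge1/\Sigma$, we obtain

$$\rho G\ge2-\frac{b\rho^2}\Sigma+\frac{\delta a^2(2x^2-Ms^2)}\Sigma+2f(\delta_r-1). \tag{2.10}$$

## III. Surfaces of constant radius

For these surfaces $\beta=0$ and $d\ell=\rho\,d\theta$. With the trial angle $\psi=\theta$, Eqs. (2.2) and (2.6) give

$$E(r)=\frac12\int_0^1\left(\rho+u-\frac{\delta\Sigma_r}\rho\right)dx+\mathcal E,\qquad 0\le\mathcal E\le\frac{a^4}{r^3}. \tag{3.1}$$

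To check the bound on $\mathcal E$, note that

$$\rho\,(p-x)=x(u-\rho)+su_\theta. \tag{3.2}$$

We have $u^2-\rho^2\le3a^2s^2$ and $u^2\ge1+a^2$. By (2.8), the modulus of (3.2) is therefore at most $(\frac32+2\sqrt2)a^2s^2|x|$. The quadratic bound in (2.3) then gives $\mathcal E\le(\frac32+2\sqrt2)^2a^4/20\le a^4$.

Equation (3.1) shows that $E\to M$ at infinity. For $Q=0$ it gives $W=r+a^2(1+M/r)/(3r)+O(a^4/r^3)$, in agreement with Ref. [2].

We turn to the radial derivative. By reflection symmetry it suffices to estimate integrands for $0\le\theta\le\pi/2$. On this range (3.2) shows that $p\ge x$, so

$$0\le\psi_0\le\theta. \tag{3.3}$$

Both $b$ and $u$ are nondecreasing in $\theta$ there. Hence $u_r=(1-b)/u$ is nonincreasing, and it is at most $1/\rho=\rho_r$. It follows that

$$w_{r\theta}=xu_r+su_{r\theta}\le x\rho_r .$$

The function $\psi\mapsto\rho_r\sin\psi+(\frac\pi2-\psi)w_{r\theta}$ is consequently nondecreasing on $[0,\theta]$. By (3.3), replacing $\psi_0$ with $\theta$ in (2.4) gives an upper bound. After an integration by parts,

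$$4\frac{dW}{dr}\le\int_0^\pi s(\rho_r+u_r)\,d\theta=\int_0^\pi\frac s\rho\left[1+(1-b)\frac{\rho^2}\Sigma\right]d\theta. \tag{3.4}$$

On the other hand, $4\,dT/dr=\int sG\,d\theta$. When we subtract (3.4) and use (2.10), the terms in $b$ cancel. By (2.9), $\Sigma-\rho^2\ge\frac12(1+M)a^2s^2$. The result is

$$-\frac{dE}{dr}\ge\frac14\int_0^\pi\frac s\rho\left\{\frac{a^2}\Sigma\left[\frac{1+M-2M\delta}2\,s^2+2\delta x^2\right]+2f(\delta_r-1)\right\}d\theta>0. \tag{3.5}$$

The first term in braces is positive when $a\ne0$, and the second is positive when the hole is not extreme.

*Thus $E(r)$ decreases strictly from $E(r_+)$ to $M$, for every spin.* At large $r$ the bound (3.5) behaves as $(M^2-Q^2)/(2r^2)$. For $Q=0$ this matches the slope of the binding term $M^2/(2r)$ of Ref. [2].

Consider now the horizon, where $T=0$. Put

$$R=2M_i=\sqrt{r_+^2+a^2},\qquad \tau=\frac{a^2}{R^2}\le\frac12,\qquad \gamma=\sqrt{1-\tau s^2}.$$

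Then $\rho=R\gamma$, $w=Rs/\gamma$ and $p=x/\gamma^4$. So

$$E(r_+)=R\,N(\tau),\qquad N(\tau)=\frac14\int_0^\pi\gamma\,\Phi(x/\gamma^4)\,d\theta,\qquad N(0)=1 .$$

Apply (2.4) with $R=1$. We have $\rho_\tau=-s^2/(2\gamma)$, while $w_\tau=s^3/(2\gamma^3)$ increases from the pole to the equator. By (3.3), replacing $\psi_0$ with $\theta$ now lowers both terms. Hence

$$4N'(\tau)\ge\frac12\int_0^\pi s^3\left(\gamma^{-3}-\gamma^{-1}\right)d\theta>0\qquad(\tau>0).$$

Apply (2.4) again with $R=\sqrt{1-\tau}$. Now $\rho_\tau<0$ and $w_\tau=-wx^2/[2(1-\tau)\gamma^2]\le0$. The derivative $dp/dx$ has the sign of $1-\tau-3\tau x^2$, and $p=1$ at $x=1$. So $\min(p,1)$ is nondecreasing on $0\le x\le1$, and $\psi_0$ is nondecreasing in $\theta$. Integrating by parts,

$$4\frac d{d\tau}\left[\sqrt{1-\tau}\,N\right]=\int\rho_\tau\sin\psi_0\,d\theta+\int w_\tau\,d\psi_0<0. \tag{3.6}$$

Therefore $1<N<(1-\tau)^{-1/2}=R/r_+$ for $\tau>0$. Since $R^2=2Mr_+-Q^2$, this is

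$$2M_i<E(r_+)<2M-\frac{Q^2}{r_+}\qquad(a\ne0), \tag{3.7}$$

which completes the proof of (1.3).

For a Kerr hole, $R=2M\sqrt{1-\tau}$ and $\tau$ increases with $|a|$. So at fixed $M$ the horizon energy decreases strictly over the whole range $0\le|a|\le M$, while its ratio to $2M_i$ increases strictly. For $|a|\le\sqrt3M/2$ this proves the decrease reported in Ref. [8]. Above that value the behavior depends on the prescription. The hyperbolic reference of Ref. [8] gives an energy that rises again and exceeds $2M$.

## IV. An arbitrary axisymmetric boundary

Let $F$ be continuous on $[0,\pi]$, and smooth with $F>r_+$ on $(0,\pi)$. We assume only that the integrals $W$ and $T$ converge. The surface $r=F(\theta)$ may have curvatures of either sign, and its poles may be conical.

We choose a trial angle for which the explicit part of the energy is the integral of a fixed one-form, and then apply Stokes' theorem. The use of an auxiliary frame to turn an energy into a volume integral is familiar from positive energy proofs [14]. The frame needed here is the following.

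Define $v\ge0$ and $\chi\in[0,\pi]$ by

$$v^2=r^2-\frac{\mu a^2x^2}{\rho^2},\qquad \rho\cos\chi=ux,\qquad \rho\sin\chi=vs. \tag{4.1}$$

These are consistent because $u^2x^2+v^2s^2=\rho^2$. At $r=1$ we have $\rho^2v^2\ge1-a^2x^2\ge s^2$, so $s/\rho\le v\le1$. Moreover,

$$vv_r=1+\frac{a^2x^2c}{\rho^4}\ge1,\qquad vv_\theta=\frac{\mu a^2sx}{\rho^4},\qquad \rho^2d\chi=uv\,d\theta+sx\,(u\,dv-v\,du). \tag{4.2}$$

On the surface take $\psi=\chi-\beta$. Then

$$\sin\psi\,d\ell=vs\,d\theta-\frac{ux}\delta\,dr,\qquad \cos\psi\,d\ell=ux\,d\theta+\frac{vs}\delta\,dr. \tag{4.3}$$

When (2.6) is subtracted from (2.2), the terms in $d\beta$ cancel. What remains is

$$4E=\int\Theta+\int\Gamma(p,\psi)\,d\ell,\qquad \Theta=s\left(v-\frac{\delta\Sigma_r}\rho\right)d\theta-\frac{\delta a^2s^2x}{\rho\Sigma}\,dr+w\,d\chi. \tag{4.4}$$

The form $\Theta$ does not depend on the surface.

Write $d\Theta=-sD\,dr\wedge d\theta$. Using $sv_r=\rho_r\sin\chi+ux\chi_r$ and $w_\theta=ux+su_\theta$, we find

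$$D=G-\frac{rv}{\rho^2}-J-\frac{\delta a^2}{\rho\Sigma}\left[2x^2-s^2+a^2s^2x^2\left(\frac1{\rho^2}+\frac{\delta^2}{\Sigma^2}\right)\right], \tag{4.5}$$

where $J=u_r\chi_\theta-u_\theta\chi_r$.

Apply Stokes' theorem to the region $F(\theta)\le r\le r_1$, $\theta_0\le\theta\le\pi-\theta_0$. By (4.2) and the lower bound on $v$, the function $\chi_r$ is bounded. So the two sides contribute nothing as $\theta_0\to0$. On the outer arc $\Theta=s[2M+O(1/r_1)]\,d\theta$. Letting $r_1\to\infty$, we obtain the exact formula

$$4(E-M)=\int_0^\pi s\,d\theta\int_{F(\theta)}^\infty D\,dr+\int\Gamma(p,\psi)\,d\ell. \tag{4.6}$$

The last term can be negative on steep parts of the surface, where $\psi$ leaves $[0,\pi]$. We show that the volume term outweighs it on each ray of constant $\theta$.

**The volume term.** From (2.8) and (4.2),

$$\rho^2J=v(1-b)+\frac{\mu a^2s^2x^2}{v\rho^4}\left[uu_r-(1+a^2)vv_r\right]\le v(1-b),$$

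because $uu_r\le1\le vv_r$. Insert this and (2.10) into (4.5), and use $\Sigma\ge\rho^2$. With $\xi=v/\rho\le1$, we get

$$\rho D\ge(1-\xi)(2-b)-\frac{2\delta a^4x^2}{\rho^4}+\left[\frac{(1-M)\delta a^2s^2}\Sigma+2f(\delta_r-1)\right]. \tag{4.7}$$

The square bracket is strictly positive off the axis.

For the first term, note that

$$2(1-\xi)\ge1-\xi^2=\frac{a^2x^2}{\rho^2}(1+2\nu).$$

Since $b\le\nu\le1$, it follows that

$$(1-\xi)(2-b)\ge\frac{a^2x^2}{\rho^2}(1+2\nu)\left(1-\frac\nu2\right)\ge\frac{a^2x^2}{\rho^2}\left(1+\frac\nu2\right).$$

For the second term, (2.7) gives

$$2\delta a^2\le2(1-|a|)a^2\le\frac{|a|}2\le\frac\mu4=\frac{\nu\rho^2}2 .$$

Thus $\rho D>a^2x^2/\rho^2$. In general units this reads $D>ra^2x^2/\rho^3$, which integrates to

$$\int_{F(\theta)}^\infty D\,dr>\left.\frac{a^2x^2}\rho\right|_{r=F(\theta)}\qquad(0<\theta<\pi). \tag{4.8}$$

**The surface term.** Where $0\le\psi\le\pi$ we have $\Gamma\ge0$. Reflection in the equator sends $(p,\psi)$ to $(-p,\pi-\psi)$ and preserves $\Gamma$. It therefore suffices to treat points with $\psi<0$.

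At such a point $0<\chi<\beta<\pi/2$, and so $|\psi|<\beta<\tan\beta$. Since $\Phi(p)\ge\pi p/2$,

$$\Gamma\ge\sin|\psi|-|\psi|p\ge-|\psi|(p-\cos\psi).$$

By (4.3),

$$(p-\cos\psi)\,d\ell=s(u_\theta-\omega\tan\beta)\,d\theta,\qquad \omega\equiv v-\delta u_r .$$

To bound $\omega$ from below, observe that

$$\rho^2v^2-\delta^2=\mu(1-a^2x^2)-a^2s^2\ge(\mu-a^2)s^2=(1-\delta^2)s^2 .$$

Together with $u_r\le1/\rho$ and $v\le1$, this gives

$$\omega\ge\frac{\rho^2v^2-\delta^2}{\rho(\rho v+\delta)}\ge\frac{(1-\delta)s^2}{\rho^2}>0 .$$

Consequently

$$|\psi|(u_\theta-\omega\tan\beta)\le|\psi|(u_\theta-\omega|\psi|)\le\frac{u_\theta^2}{4\omega}\le\frac{\mu^2(1+a^2)^2a^4x^2}{4(1-\delta)\rho^4\Sigma^2}.$$

Finally, $\mu\le2(1-\delta)$ and $\Sigma^2\ge(1-\delta)(1+a^2)^2$. The right side is thus at most $a^4x^2/\rho^4\le a^2x^2/\rho$. In general units we have shown that, at every point off the axis,

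$$\Gamma\,d\ell\ge-\frac{a^2x^2}\rho\,s\,d\theta. \tag{4.9}$$

Substituting (4.8) and (4.9) into (4.6) gives

$$E>M. \tag{4.10}$$

*The energy within every axisymmetric surface $r=F(\theta)$ outside the horizon exceeds the ADM mass, for every spin including the extreme one.* Since large constant radius surfaces have $E\to M$, the ADM mass is exactly the infimum of the energy over these surfaces. The energy $M-E$ assigned to the exterior is always negative. This class of surfaces includes the round spheres and the ergosurface studied in Ref. [2].

## V. Ergosurface

Let $Q=0$ and $j=|a|/M\in(0,1)$. The ergosurface is $F=M+\sqrt{M^2-a^2x^2}$. It has conical poles and embeds in $E^3$ for all spins [15]. On it,

$$\delta=|a|s,\qquad \rho^2=2MF,\qquad u^2=2MF+2a^2s^2,\qquad \sin\beta=jx .$$

Equation (2.6) becomes

$$4T=\int_0^\pi\left[\frac{|a|s^2\Sigma_r}\rho-\frac{\Sigma^2-a^4s^4}{\rho\Sigma}\,x\tan\beta\right]d\theta+\int\beta\,dw. \tag{5.1}$$

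Both $W$ and $T$ are finite, so (4.10) applies.

For small $j$,

$$\frac{d\ell}{d\theta}=2M\left[1+\tfrac38j^2x^2+O(j^4)\right],\qquad u=2M\left[1+\tfrac14j^2-\tfrac38j^2x^2+O(j^4)\right],$$

and $p-x=O(j^2)$ uniformly. Take $\psi=\theta$ in (2.2). Use the first bound in (2.3) where $s<j^2$ and the second elsewhere. The error term is then $O(Mj^4|\ln j|)$, and $W=2M+Mj^2/4$ to this accuracy.

In (5.1) the first term integrates to $\pi|a|+O(Mj^3)$. The other two have integrands $\mp2Mjx^2+O(Mj^3)$, which cancel at leading order. Hence

$$E=2M-\frac{\pi|a|}4+\frac{a^2}{4M}+O\!\left(\frac{|a|^3}{M^2}\right). \tag{5.2}$$

Reference [2] has $3a^2/(4M)$ for the third term. The reference surface used there has area $16\pi M^2+12\pi a^2$ to this order, whereas the ergosurface has area $16\pi M^2+4\pi a^2$ [15]. The two are therefore not isometric.

Fast rotation behaves differently. The first term of (5.1) contributes at most $\pi|a|$, because $\Sigma_r\le2r\le2\rho$ by (2.9). The second is nonpositive. The third is at most $\pi\sqrt6M$, because $|\beta|<\pi/2$ and $w$ is monotone on each hemisphere with $w\le\sqrt6M$.

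On the other hand, $\Phi\ge1$ and $\rho\ge\sqrt2M$ give $4W\ge L\ge2\sqrt2MK(j)$. Here $K$ is the complete elliptic integral of the first kind with modulus $j$. Thus

$$E\ge M\left[\frac{K(j)}{\sqrt2}-\frac{\pi(1+\sqrt6)}4\right], \tag{5.3}$$

which diverges as $j\to1$, when the poles of the ergosurface recede down the throat. At slow rotation the ergosurface contains less energy than the horizon [2]. By (3.7) and (5.3), this ordering is reversed near the extreme limit.

## VI. Summary

Writing the subtraction term as a maximum allows the Brown–York energy of a Kerr or Kerr–Newman hole to be estimated at every spin without evaluating its integrals. On constant radius surfaces the energy decreases strictly to $M$ from a horizon value between $2M_i$ and $2M$. On every axisymmetric surface $r=F(\theta)$ it exceeds $M$. For these surfaces the sharp bound $M$ replaces the Penrose-type bound $M_i$, and no curvature condition is needed.

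Two limitations remain. Where no Euclidean surface of revolution exists, (2.1) is a choice of extension. It is supported by the positivity theorem of Sec. II, but it is not the only possible choice. Also, the proof of (4.10) uses axisymmetry and the representation $r=F(\theta)$. We have not determined whether $E>M$ holds for nonsymmetric boundaries of positive Gauss curvature.
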